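# Bond Disorder and the Loss of Vortex Order in the Frustrated Two-Dimensional *XY* Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional $XY$ model in a transverse magnetic field with random bond strengths. Simulations at filling $f=2/5$ have suggested that weak disorder turns the melting of the vortex lattice into an Ising transition. We prove that the ordered phase required by this picture is absent at every positive temperature, for arbitrarily weak disorder, and for every $f$ such that $2f$ is not an integer. The joint distribution of the relative probabilities of finitely many local phase patterns does not depend on boundary conditions, infinitesimal pinning fields or position. Hence a closed domain wall has zero mean free energy, and at $f=p/q$ each of the $2q$ staircase states has mean weight $1/2q$. The Bragg peaks of the vortex density also vanish, unless every state is chaotic in the couplings.

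## I. Introduction

A square array of Josephson junctions in a perpendicular field is described by

$$
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\cos\gamma_{ij},\qquad \gamma_{ij}=\theta_i-\theta_j-A_{ij},\tag{1}
$$

where the $A_{ij}$ add up to $2\pi f$ around each plaquette. The field induces a density $f$ of vortices. At $f=1/3$ and $2/5$ they form diagonal stripes in a clean array [1,2]. Real arrays always have some spread in the $J_{ij}$, and the question here is what this does to the ordered phase.

Denniston and Tang [3] studied it by Monte Carlo simulation. They found that the first-order transition at $f=2/5$ becomes continuous under weak Gaussian bond disorder, with $1/\nu=1.05(12)$ and $\gamma/\nu=1.70(12)$, and they assigned it to the Ising class. They noticed that random bonds act on the stripes like a random field, which should break up the order on some large scale [4], but assumed this scale to exceed the sample size. Experiments have given both Ising-like [5] and non-Ising [6] exponents.

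The rigorous form of the random-field argument is due to Aizenman and Wehr [7], and was made quantitative by Dario, Harel and Peled [8]. In two dimensions, it says that spatial averages of the quantity coupled to the disorder do not depend on boundary conditions. For Eq. (1) that quantity is the bond energy. The random-field Ising [9] and hard-core [10] models permit stronger conclusions, because they are monotone and the disorder couples directly to the order parameter. Neither is true here. Vortex positions and wall free energies are not linear in the bond energies, and the distinction matters: the Aizenman–Wehr theorem also holds at $f=1/2$, where bond disorder is expected to leave the chiral order intact [11].

We extend the theorem beyond the bond energies for every other non-integer $f$. Throughout, we assume:

- $2f$ is not an integer, and $0<T=1/\beta<\infty$.
- The $J_e$ are independent with a common law $\mu$ of finite variance, whose support has a finite accumulation point.

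The Gaussian disorder of Ref. [3] qualifies, as does a uniform law on an arbitrarily short interval. Section II states the main result and Sec. III derives it from two lemmas, which are proved in the appendices. Sections IV–VI apply it to domain walls, to the staircase order parameter and to the vortex density.

## II. Staircase States

For $f=p/q$, the staircase states of Halsey [2] have $\gamma_{ij}$ constant along diagonal staircases, with period $q$. We write $(+,i)$, $i$ mod $q$, for the translates of one such state. We write $(-,i)$ for their images under a reflection $x\to-x$ combined with $\theta\to-\theta$, which preserves the flux. We do not need to know that these are ground states.

Spontaneous order means that a boundary condition or an infinitesimal field can select a state. To cover both, take a box $\Lambda$ of $L\times L$ sites with Boltzmann weight

$$
w(\theta_{\partial\Lambda})\exp\Big(\beta\sum_{e\subset\Lambda}J_e\cos\gamma_e+\beta h\sum_{p\subset\Lambda}V_p\Big).\tag{2}
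$$

Here $w$ is any positive weight on the outermost sites. It may be random, but it is independent of the couplings in $\Lambda$. Each $V_p$ is a nonrandom function of the four $\gamma_e$ around plaquette $p$, with $|V_p|\le1$, and $h\ge0$. We call $(w,h,V)$ a *preparation*. Free, periodic and fixed boundary conditions are included, as is embedding in a larger array.

Limits are taken along any sequence of preparations with $L\to\infty$ and $h\to0$, at any relative rate. We write $\langle\cdot\rangle$ for the thermal average, $\mathbb E$ for the disorder average, and an overbar for the average over positions $x$ in $\Lambda$. The $O(L)$ positions near the boundary are omitted.

Let $Q$ be the diamond $|x_1|+|x_2|\le\ell$. A *pattern* is a set of values of the $\gamma_e$ on $Q$ consistent with the flux, or equivalently a set of phases on $Q$ up to a common rotation. Let $P_x(\theta)$ be the thermal probability density, in a given sample, for finding the pattern $\theta$ on $Q+x$. The relative weights of $k$ patterns $\theta^1,\dots,\theta^k$ are

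$$
m_a(x)=\frac{P_x(\theta^a)}{\sum_b P_x(\theta^b)} .\tag{3}
$$

**Theorem 1.** *For each $k$ there is an $\ell_0(k)$ with the following property. Fix $\ell\ge\ell_0(k)$, any $k$ patterns, and a continuous function $\psi$. Then there is a constant $\psi_\infty$, the same for all sequences of preparations, such that*

$$
\overline{\big|\,\mathbb E\,\psi\big(m_1(x),\dots,m_k(x)\big)-\psi_\infty\big|}\;\longrightarrow\;0 .\tag{4}
$$

*The same holds with $\ln P_x(\theta^1)$ in place of $\psi$.*

The absolute value is inside the spatial average, so Eq. (4) excludes a modulation at any wave vector. The theorem also applies at irrational $f$. In a clean array the ratios (3) detect every kind of gauge-invariant order, since two densities with the same ratios for all pairs of patterns are equal.

## III. Random Bonds

Let $B$ be a square centered at the origin that contains $Q$, with $Q$ not touching its rim. Switch off the couplings inside $B+x$ and the pinning terms that touch it. Let $W_x$ be the resulting distribution of the rim phases, averaged over rotations and carried to the origin by a translation and a gauge transformation.

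The measure $W_x$ is random but independent of the couplings in $B+x$. Its law $\kappa_x$ is a local version of the metastate of Ref. [7]. The laws of rotation-invariant measures on the rim form a set $\mathcal K$ that is compact under weak convergence.

For real couplings $j$ on $B$, define

$$
z_W(j)=\int W(d\theta_{\rm rim})\,d\theta_{\rm int}\;e^{\beta\sum_e j_e\cos\gamma_e},\qquad
\Phi_\kappa(j)=\int\ln z_W(j)\,\kappa(dW).\tag{5}
$$

Phase integrals are normalized, so $|\ln z_W|\le\beta\sum_e|j_e|$. Integrating only over the sites outside $Q$ gives the density

$$
P_{j,W}(\theta)=\frac{U_{j,W}(\theta)}{z_W(j)}\exp\Big(\beta\sum_{e\subset Q}j_e\cos\gamma_e\Big).\tag{6}
$$

The factor $U_{j,W}$ depends only on the phases in the outer layer $|x_1|+|x_2|=\ell$, and not on the couplings inside $Q$. These functions are continuous in $W$, and $|\ln P_{j,W}|\le2\beta\sum_e|j_e|$. At the actual couplings, $P_x=P_{J,W_x}e^{O(h)}$.

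Let $\Delta(\kappa,\kappa')$ be the variance of $\Phi_\kappa(j)-\Phi_{\kappa'}(j)$ when the $j_e$ are independent with law $\mu$. It is continuous on $\mathcal K\times\mathcal K$.

**Lemma 1.** *For any two sequences of preparations on the same boxes, $\overline{\Delta(\kappa_x,\kappa'_x)}\to0$.*

This is a form of the Aizenman–Wehr theorem. Appendix A gives a short proof.

Suppose now that $\Delta(\kappa,\kappa')=0$. Then $\Phi_\kappa-\Phi_{\kappa'}$ is constant when all the $j_e$ lie in the support of $\mu$. This difference is analytic in each $j_e$ along the whole real axis, because $z_W$ has positive real part for $|{\rm Im}\,j_e|<\pi/4\beta$, with bounds uniform in $W$. The identity theorem, applied to one variable at a time, makes it constant everywhere. It vanishes at $j=0$. Hence

$$
\Delta(\kappa,\kappa')=0\quad\Longrightarrow\quad\Phi_\kappa(j)=\Phi_{\kappa'}(j)\ \text{ for all real } j.\tag{7}
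$$

Weak disorder therefore gives information about arbitrarily strong bonds of either sign. The main step is to use such bonds to probe $W$.

**Lemma 2.** *Let $\Phi_\kappa=\Phi_{\kappa'}$ and $\ell\ge\ell_0(k)$. Then for all $j$, all patterns $\theta^a$ and all $c_a>0$, the integral*

$$
\int\ln\Big(\sum_{a=1}^k c_aP_{j,W}(\theta^a)\Big)\kappa(dW)\tag{8}
$$

*is unchanged when $\kappa$ is replaced by $\kappa'$.*

The proof is in Appendix B.

We can now prove Theorem 1. Call a continuous function $S$ on $\mathcal K$ a *statistic* if it takes equal values whenever $\Phi_\kappa=\Phi_{\kappa'}$. By Lemma 2, with the patterns all equal, the mean of $\ln P_{j,W}(\theta)$ over $j$ and $W$ is a statistic.

Next, subtract (8) at $c_a=1$ from (8) at $c_a=1+u_a$. This gives the $\kappa$-average of $\ln(1+\sum_a u_am_a)$, whose Taylor coefficients are nonzero multiples of the joint moments of the $m_a$. Bounded variables are determined in law by their moments. So the mean of $\psi(m)$ is also a statistic.

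Let $S$ be any statistic. By compactness and Eq. (7), $|S(\kappa)-S(\kappa')|$ is uniformly small when $\Delta(\kappa,\kappa')$ is small. Lemma 1 then gives $\overline{|S(\kappa_x)-S(\kappa'_x)|}\to0$.

It remains to choose the second preparation. Consider the law of $W$ at a uniformly random position in a free box of side $L'$. Along some sequence $L'\to\infty$ it has a limit $\kappa_\infty$. Take $L'\gg L$ from this sequence, and embed $\Lambda$ at a random position in the free box. Up to an error $O(L/L')$ in total variation, $\kappa'_x$ is the law just described, so $\kappa'_x\to\kappa_\infty$ uniformly in $x$. Therefore

$$
\overline{|S(\kappa_x)-S(\kappa_\infty)|}\to0\quad\text{for every statistic }S.\tag{9}
$$

This proves Theorem 1. Note that $\kappa_\infty$ inherits the reflection symmetry of the free box.

## IV. Domain Walls

The analysis of Ref. [3] rests on the free energy of walls between staircase states, which is taken to be positive below $T_c$. This free energy can be defined directly in the model (1).

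Let $a$ and $b$ be two staircase states. Let $P^a_x$ be the density obtained when the phases outside $\Lambda$ are fixed in state $a$. In that sample, the cost of changing the island $Q+x$ from state $a$ to state $b$ is

$$
E^a_{ab}(x)=T\ln\frac{P^a_x(a)}{P^a_x(b)} .
$$

Both the bulk bias and the boundary free energy of the island cancel in the symmetric combination

$$
\Sigma_{ab}(x)=E^a_{ab}(x)+E^b_{ba}(x)=T\ln\frac{P^a_x(a)\,P^b_x(b)}{P^a_x(b)\,P^b_x(a)} .\tag{10}
$$

This is the analogue of the surface tension used in Ref. [9]. In an ordered phase it measures twice the free energy of a closed wall around the island, and so grows in proportion to $\ell$.

As $x$ varies, the two states produce only finitely many patterns on $Q+x$. The last statement of Theorem 1 therefore gives

$$
\overline{|\mathbb E\,\Sigma_{ab}(x)|}\to0\tag{11}
$$

for every $\ell\ge\ell_0(1)$ and every $T>0$. This covers shift walls and herringbone walls alike.

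The case $k=2$ says more. The entire distribution of the cost of changing the island from $a$ to $b$ is the same whether the sample was prepared in state $a$ or in state $b$.

## V. $f=1/3$ and $f=2/5$

Let $f=p/q$ in lowest terms with $q\ge3$, and let $\ell\ge\ell_0(2q)$. Define $m_{\pm,i}(x)$ by Eq. (3), using the restrictions of the $2q$ staircase states to $Q+x$. These are local versions of the fractions $m_{s,j}$ of Ref. [3], which were computed there from vortex positions.

By Theorem 1, each staircase pattern on $Q$ has a limiting mean weight that does not depend on $x$. Moving $x$ by one lattice spacing permutes cyclically the patterns presented by the $q$ states on each diagonal. After averaging over $x$, these $q$ states therefore have equal weights. The reflection symmetry of $\kappa_\infty$ makes the two diagonals equivalent. Hence

$$
\overline{\mathbb E\,m_{\pm,i}(x)}\;\longrightarrow\;\frac1{2q}\tag{12}
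$$

for every sequence of preparations. The weights are exactly $1/6$ at $f=1/3$ and $1/10$ at $f=2/5$, however low the temperature and however weak the disorder.

The Ising order parameter of Ref. [3] corresponds to

$$
M(x)=\frac{m_{+,i}(x)-m_{-,i'}(x)}{m_{+,i}(x)+m_{-,i'}(x)} .
$$

A translation by $(u,v)$ shifts $i$ by $u+v$ and $i'$ by $v-u$. For odd $q$ these shifts run uniformly over all pairs mod $q$, and reflection then exchanges the two diagonals. The limiting distribution of $M$ over positions and samples is therefore symmetric about zero. No boundary condition or infinitesimal field of the form (2) can give it a nonzero mean.

## VI. Disorder and the Vortex Density

Define the vortex number $n_p$ by $\sum_{\partial p}\gamma_e=2\pi(n_p-f)$, with $\gamma_e\in(-\pi,\pi]$. Then $|n_p-f|\le2$, and the range of $n_p$ has length at most 3. The Bragg amplitude at $\mathbf g\notin2\pi\mathbb Z^2$ is

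$$
\rho_{\mathbf g}=L^{-2}\sum_p(n_p-f)\,e^{i\mathbf g\cdot p}.
$$

It involves an integral over all patterns, so Theorem 1 does not control it directly. We bound it by a measure of how strongly the local state depends on distant couplings.

Fix $\ell\ge\ell_0(1)$ and let $B=B_R$ have half-width $R$. Let $\pi_{j,\kappa}$ be the probability density proportional to $\exp\int\ln P_{j,W}\,\kappa(dW)$. With $\mathrm{KL}$ denoting relative entropy, put

$$
D_R(\kappa)=\int\mu(dj)\int\kappa(dW)\,\mathrm{KL}(\pi_{j,\kappa}\|P_{j,W})
=-\int\mu(dj)\,\ln\int d\theta\;e^{\int\ln P_{j,W}(\theta)\,\kappa(dW)}.
$$

Replacing $\pi_{j,\kappa}$ by another density $\pi'$ raises the mean relative entropy by $\mathrm{KL}(\pi'\|\pi_{j,\kappa})$. So $D_R$ is the error of the best prediction of the local state from the couplings within distance $R$.

By Lemma 2, $D_R$ is a statistic. Its limit in Eq. (9) is therefore the same for all preparations. That limit is nonincreasing in $R$, and we write $D$ for its value as $R\to\infty$.

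**Theorem 2.** *For every sequence of preparations with $h=0$, including periodic ones,*

$$
\limsup\ \mathbb E\langle|\rho_{\mathbf g}|\rangle\le3\sqrt{D/2}.\tag{13}
$$

*Moreover, $D=0$ if there is even one sequence of preparations for which*

$$
\lim_{R\to\infty}\ \limsup\ \overline{\mathbb E\big\|P_x-\mathbb E[P_x\mid J_{B_R+x}]\big\|_1}=0 .\tag{14}
$$

To prove this, fix a plaquette of $Q$. The mean of its vortex number under $\pi_{j,\kappa}$, averaged over $j$, is a statistic. By Eq. (9) it is asymptotically independent of $x$. By Pinsker's inequality it differs from the corresponding $\mathbb E\langle n_p\rangle$ by at most $3\sqrt{D_R(\kappa_x)/2}+O(h)$. Letting $R\to\infty$, we obtain

$$
\limsup|\mathbb E\langle\rho_{\mathbf g}\rangle|\le M_*\equiv3\sqrt{D/2}
$$

along every sequence of preparations.

To bring the absolute value inside, condition on $w$ and set $Y={\rm Re}(e^{-i\alpha}\rho_{\mathbf g})$. Choose $V_p=\frac12(n_p-f)\cos(\mathbf g\cdot p-\alpha)$. Convexity of the free energy in $h$ gives

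$$
L^{-2}\ln\big\langle e^{\beta hL^2Y/2}\big\rangle_{h=0}\le\tfrac12\beta h\,\langle Y\rangle_h .
$$

Fix $\epsilon>0$. For small fixed $h$ and large $L$, the right side has mean at most $\frac12\beta h(M_*+\epsilon)$, uniformly in $w$. The left side is $2\beta/L^2$-Lipschitz in each coupling, so its variance is $O(L^{-2})$. Markov's inequality now shows that $Y\le M_*+3\epsilon$ with probability tending to one. Using a fine finite set of angles $\alpha$ gives Eq. (13).

Finally, use $\pi'=\mathbb E[P_x\mid J_{B_R+x}]$ as the prediction. Both $\pi'$ and $P_x$ lie between $e^{-C}$ and $e^{C}$, where $C=2\beta\sum|J_e|+O(h)$ and the sum is over the bonds touching $Q+x$. Hence

$$
\mathrm{KL}(\pi'\|P_x)\le\min\big(2C,\ e^{2C}\|\pi'-P_x\|_1\big).
$$

Since $C$ is integrable and does not depend on $R$, Eq. (14) implies $D=0$. This completes the proof.

Condition (14) holds in each of the following situations.

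1. A boundary condition or field selects a definite phase. That is, $P_x$ approaches in mean the marginal of a state that is a measurable function of the couplings and is covariant under a sublattice of translations. Then (14) follows from martingale convergence.
2. The disorder is Gaussian and $w$ is nonrandom. In addition, the connected correlations of smooth local observables with a bond energy at distance $r$ are $O(r^{-1-\epsilon})$ in root mean square, uniformly in the volume. Then the Gaussian Poincaré inequality gives (14) for each Fourier coefficient of $P_x$, and equicontinuity gives it in norm.

The first is what it means for the $2q$ ordered phases to exist in the usual sense. Assuming that they exist thus forces their Bragg peaks to vanish.

Peaks could survive only if *every* preparation, including the free and periodic ones, stayed sensitive to arbitrarily distant couplings. A related link between chaos and multiple states was found for spin glasses in Ref. [12].

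## VII. Conclusions

When $2f$ is not an integer, arbitrarily weak bond disorder removes the staircase-ordered phase at all $T>0$. Local pattern probabilities lose all memory of the preparation, closed walls have zero mean free energy, and the $2q$ states have equal weights. These statements require no assumption about ground states, wall structure or scaling. The exponents found at $f=2/5$ in Ref. [3] therefore cannot describe an infinite-volume Ising transition into such a phase.

The vanishing of the Bragg peaks themselves is proved only under condition (14). We have not estimated the length at which the order is lost, and it may well exceed the size of existing arrays. We also do not exclude a transition unrelated to vortex-lattice order. The critical behavior of the clean model is not addressed.

## Appendix A: Free Energy Fluctuations

We prove Lemma 1. The comparison of a surface bound with central-limit fluctuations is that of Ref. [7]. Ref. [8] also applies it over a hierarchy of scales.

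Let $Z$ and $Z'$ be the partition functions of the two preparations, and let $h$ be the larger of the two fields. Put

$$
F=\ln\frac{Z(J)}{Z(0)}-\ln\frac{Z'(J)}{Z'(0)},\qquad G_b=\mathbb E[F\mid J_b]-\mathbb EF,
$$

where $J_b$ denotes the couplings inside a square $b$. By Eq. (5), $G_{B+x}$ equals $\Phi_{\kappa_x}-\Phi_{\kappa'_x}$ minus its mean, up to $O(h)$. We must show that $\overline{\mathbb EG_{B+x}^2}\to0$.

Let $b$ have side $s$, lie away from the boundary of $\Lambda$, and satisfy $hs\le1$. Remove the $4s$ bonds leaving $b$ and the $(s+1)^2$ pinning terms touching it. Both partition functions then contain the same factor for $b$, so their ratio no longer depends on $J_b$. The removal changes $F$ by at most $2\beta(\sum_{\partial b}|J_e|+4s)$. Therefore

$$
|G_b|\le Ks,\qquad K=16\beta(\mathbb E|J|+1).\tag{A1}
$$

Let $s_0$ be the side of $B$, and put $s_i=s_0N^i$ for $i\le n$. Tile all but a vanishing fraction of $\Lambda$ by squares of side $s_n$, and subdivide them successively. Let $v_i$ be the average of $\mathbb EG_b^2/s_i^2$ over squares of side $s_i$.

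For a square $b'$ of side $s_{i+1}$, let $Y_{b'}$ be the sum of $G_b$ over its $N^2$ subsquares. These terms are independent and centered, and $G_b=\mathbb E[G_{b'}\mid J_b]$. Hence

$$
\mathbb E(G_{b'}-Y_{b'})^2=\mathbb EG_{b'}^2-\sum_b\mathbb EG_b^2 .\tag{A2}
$$

Dividing by $s_{i+1}^2$ and averaging over $b'$ gives $v_{i+1}-v_i$. Thus $0\le v_0\le\dots\le v_n\le K^2$, and for some $i<n$ we have $v_{i+1}-v_i\le K^2/n$.

At this level, $Y_{b'}/s_{i+1}$ is a sum of independent terms bounded by $K/N$. Its variance $\sigma_{b'}^2$ is at most $K^2$ and has average $v_i$.

Fix $\epsilon>0$. By the Berry–Esseen theorem there are $N$ and $c>0$, depending only on $\epsilon$ and $K$, such that $\sigma_{b'}^2\ge\epsilon$ implies

$$
{\rm Prob}\big(|Y_{b'}|>(K+1)s_{i+1}\big)\ge c .
$$

On this event, Eq. (A1) gives $|G_{b'}-Y_{b'}|\ge s_{i+1}$. By Eq. (A2), the fraction of squares with $\sigma_{b'}^2\ge\epsilon$ is then at most $K^2/(cn)$. Consequently

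$$
v_0\le v_i\le\epsilon+\frac{K^4}{cn}.
$$

Average over the $s_0^2$ offsets of the tiling. Then let $L\to\infty$ and $h\to0$, next $n\to\infty$, and finally $\epsilon\to0$. This proves the lemma.

## Appendix B: Constrained Configurations from Strong Bonds

We prove Lemma 2 by using strong bonds to force the outer layer of $Q$ into any $k$ prescribed configurations, with prescribed weights. Building one interaction out of others is a familiar device; see, for example, Ref. [13].

### 1. Elementary moves

Fix the couplings not contained in $Q$. Write $U$ for $U_{j,W}$, and $[\![g]\!]=\int g\,d(\kappa-\kappa')$. Since $[\![\ln z_W]\!]=0$, Eq. (6) reduces the lemma to

$$
\Big[\!\!\Big[\ln\sum_ac_aU(\theta^a)\Big]\!\!\Big]=0\quad\text{for all }\theta^a\text{ and all }c_a>0.\tag{B1}
$$

At each stage we have disjoint sets $\mathcal F$ (frozen) and $\mathcal N$ (unused) of sites of $Q$, whose union contains the outer layer. A $k$-tuple of configurations $\theta^a$ on $\mathcal F$ is *admissible* if

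$$
\Big[\!\!\Big[\ln\sum_ac_a\int d\theta_{\mathcal N}\;U\exp\Big(\beta\sum_et_e\cos\gamma_e\Big)\Big]\!\!\Big]=0\tag{B2}
$$

for all $c_a>0$ and all real $t_e$ on the bonds within $\mathcal F\cup\mathcal N$. In the $a$th term the frozen phases are $\theta^a$. We call $\mathcal F$ *$k$-complete* if every $k$-tuple is admissible.

The hypothesis $\Phi_\kappa=\Phi_{\kappa'}$ is Eq. (B2) with $k=1$, $\mathcal F=\emptyset$ and $\mathcal N=Q$. By rotation invariance we may freeze one site at any phase. Our goal is to make the outer layer $k$-complete.

Three moves are available. Since $\ln U$ is bounded uniformly in $W$, all the limits below pass through $[\![\cdot]\!]$.

*Deletion.* A site not in the outer layer may be dropped from $\mathcal F$ or $\mathcal N$, by setting its couplings to zero.

*Attachment.* Let $z$ be unused. For each frozen neighbor $y$, let $u_y^a=\theta_y^a+A_{zy}$ be the phase it favors at $z$. Choose real numbers $\lambda_y$ such that $H^a=\sum_y\lambda_ye^{iu_y^a}\ne0$ for every $a$. Add $\tau\lambda_y$ to the couplings $t_{zy}$, divide $c_a$ by $I_0(\beta\tau|H^a|)$, and let $\tau\to\infty$. This freezes $z$ at $\theta_z^a=\arg H^a$ and preserves admissibility. With a single neighbor and $\lambda_y>0$ we call it *copying*.

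*Continuation.* The admissible tuples form a closed set. If they include an open set, then $\mathcal F$ is $k$-complete. Indeed, the sum inside the logarithm in (B2) is a positive mixture of exponentials of trigonometric polynomials, with coefficients bounded independently of $W$. It therefore has positive real part in a complex neighborhood of the real phases that does not depend on $W$. So the left side of (B2) is real analytic on a connected torus.

### 2. One configuration on a row

Freeze $(0,0)$. Copy it successively to $(1,0),\dots,(n,0)$, and also to $(0,1)$. Now attach $(1,1),\dots,(n,1)$ in turn, each to its left and lower neighbors.

Real combinations of two non-collinear unit vectors point in every direction. At $(1,1)$ the two favored phases differ by $\pm2\pi f$, so they are not collinear. **This is the only use of the assumption that $2f$ is not an integer.** At each later site they are collinear for just two values of the preceding phase.

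A dense set of configurations on $(1,1),\dots,(n,1)$ is therefore admissible. After deleting the other frozen sites, this row is 1-complete.

### 3. Adding a configuration

Suppose the row $y_1,\dots,y_{n+2}$ is $k$-complete, and let $z_i$ be the unused site above $y_i$. We show that $z_3,\dots,z_{n+2}$ can be made $(k+1)$-complete.

Add a coupling $\tau$ to the three bonds of the path $y_1z_1z_2y_2$. The sum of their three phase differences is set by $\theta_{y_1}-\theta_{y_2}$, so we may choose it separately in each configuration. Take it to be $0$ for $a<k$, and $\pi+\eta/\tau$ for $a=k$.

For sum $0$, the sum of the three cosines has a unique maximum. For sum $\pi$, it has exactly two maxima, with all three differences equal to $\pi/3$ or all equal to $-\pi/3$. They are nondegenerate and have equal Hessians. The shift $\eta/\tau$ gives them limiting weights in the ratio $e^{-\sqrt3\beta\eta}$, which is arbitrary.

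Rescaling the $c_a$ and letting $\tau\to\infty$ thus freezes $z_1,z_2$ and splits configuration $k$ into two, labeled $k$ and $k+1$. They differ at $z_2$ and agree on $y_3,\dots,y_{n+2}$. Subject to this agreement, the phases on $y_3,\dots,y_{n+2}$ are arbitrary.

Now attach $z_3$ to $y_3$ with coefficient $1$ and to $z_2$ with a small coefficient $\epsilon$. If these sites favor $u^a$ and $v^a$ respectively, then

$$
\theta^a_{z_3}=u^a+\epsilon\sin(v^a-u^a)+O(\epsilon^2).
$$

Here $u^1,\dots,u^k$ are arbitrary, $u^{k+1}=u^k$, and $v^{k+1}\ne v^k$. At $\epsilon=0$, the Jacobian of the map from $(u^1,\dots,u^k,\epsilon)$ to the $k+1$ phases at $z_3$ is

$$
\sin(v^{k+1}-u^k)-\sin(v^k-u^k),
$$

which is nonzero for a suitable $u^k$. The phases at $z_3$ therefore fill an open set. Shrink this set so that configurations $k$ and $k+1$ differ throughout it.

Repeat with $z_4$, attached to $y_4$ and $z_3$, and so on. At each step the map from the earlier phases and the new parameters is block triangular and locally invertible. We obtain an open set of admissible tuples on $z_3,\dots,z_{n+2}$. Deletion and continuation finish the step.

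By induction, a $k$-complete row of any given length can be built within a bounded region at the center of $Q$.

### 4. Reaching the outer layer

Call the set $|x_1|+|x_2|=r$ layer $r$. It has four tips and four sides, each side containing $r+1$ sites.

Copying along a path of unused sites only shifts phases by constants, so it preserves completeness. Build a $k$-complete row of $4(2k+1)$ sites. For $r$ large, lead them outward along disjoint paths, in four bundles that end parallel to the four half-axes. They arrive at the $2k+1$ sites of layer $r$ nearest each tip. Each side now carries two runs of $k+1$ frozen sites, one starting from each tip, and the frozen set is $k$-complete.

We show that any such run can be moved to layer $r+1$ and lengthened by one site. By symmetry, consider the run $y_i=(i,r-i)$, $0\le i\le n$, with $n\ge k$. Put $z_i=(i,r+1-i)$, which is adjacent to $y_{i-1}$ and $y_i$.

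Copy $y_0$ to $z_0$, and copy $y_i$ to $z_{i+1}$ for $k\le i\le n$. For $1\le i\le k$, attach $z_i$ to $y_{i-1}$ and $y_i$ with coefficients $1+\epsilon_i$ and $1-\epsilon_i$. If these sites favor $u_i^a$ and $v_i^a$, with $|u_i^a-v_i^a|<\pi$, then

$$
\theta^a_{z_i}=\frac{u_i^a+v_i^a}2+\arctan\Big(\epsilon_i\tan\frac{u_i^a-v_i^a}2\Big).
$$

By completeness we may choose $u_i^a-v_i^a=\pi/2$ for $i=a$, and $0$ otherwise. Linearizing there at $\epsilon_i=0$ gives

$$
\delta\theta^a_{z_0}=\delta\theta^a_{y_0},\qquad
\delta\theta^a_{z_i}=\tfrac12\big(\delta\theta^a_{y_{i-1}}+\delta\theta^a_{y_i}\big)+\delta_{ia}\,\delta\epsilon_i,\qquad
\delta\theta^a_{z_{k+1}}=\delta\theta^a_{y_k}.
$$

For each $a$, the variations of the $\theta^a_y$ map one-to-one onto the hyperplane

$$
\delta\theta^a_{z_0}+2\sum_{i=1}^k(-1)^i\delta\theta^a_{z_i}+(-1)^{k+1}\delta\theta^a_{z_{k+1}}=0 .
$$

The parameter $\epsilon_a$ moves configuration $a$ off this hyperplane and does not affect the others. The linearized map is therefore invertible.

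All runs can be treated at once. They share only the tips, which are copied, and each run has its own parameters. The differences that we prescribed do not go around the whole layer, so they can be chosen simultaneously. The image is open, and after deleting layer $r$, continuation shows that the new frozen set is $k$-complete.

Each step lengthens both runs on a side by one site, and the side itself by one. The gap between the runs thus shrinks by one, and after finitely many steps a whole layer is $k$-complete. Let $\ell_0(k)$ be its radius, which we may take to increase with $k$.

From then on, apply the same step to a single run covering each side. Every later layer is $k$-complete, including layer $\ell$. Deleting the interior and setting $t_e=0$ in Eq. (B2) gives Eq. (B1), which proves Lemma 2.
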